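\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{claimproof}{\par\noindent Proof:\space}{\hfill$\blacksquare$\par\medskip}
\newcommand{\claim}[2]{\par\medskip\noindent\textbf{Claim #1:} \textit{#2}\par\smallskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\pHom}[1]{\#_p\textsc{Hom}(#1)}
\newcommand{\pP}{\#_p\mathrm{P}}
\newcommand{\vc}{\mathrm{vc}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\tr}{\mathsf{T}}

\title{Counting Homomorphisms from Degenerate Graphs, modulo a Prime}
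\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of counting, modulo a prime $p$, the homomorphisms from an input graph $G$ to a fixed graph $H$. Faben and Jerrum conjectured a dichotomy for this problem. Focke, Goldberg, Roth and \v{Z}ivn\'y proved it for $p=2$ and $K_4$-minor-free $H$, together with an exponential lower bound, and Bulatov and Kazeminia later proved the dichotomy in general.

We determine how sparse the inputs can be made. For every $p$ and $H$, the dichotomy holds on $d$-degenerate graphs as soon as $d\ge3$ exceeds the VC-dimension of $H$. On these inputs, the hard cases have no subexponential-time algorithm, assuming the randomised Exponential Time Hypothesis. The threshold is exact: for every $p$ and every $d\ge2$, some hard graph $H$ of VC-dimension $d$ becomes trivial on $d$-degenerate inputs. In particular, degeneracy $\log_2|V(H)|+O(1)$ always suffices, and modulo $2$ this is optimal up to the additive constant.

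The proof is independent of the earlier dichotomies. It also gives a classification for inputs without long induced paths.
\end{abstract}

\section{Introduction}

A homomorphism from a graph $G$ to a graph $H$ assigns a vertex of $H$ to each vertex of $G$ so that adjacent vertices receive adjacent images. We write $\hom(G,H)$ for the number of homomorphisms. Suitable choices of $H$ make this the number of independent sets or of proper colourings of $G$. Dyer and Greenhill~\cite{DG} classified the complexity of computing it for every fixed $H$. Call $H$ \emph{easy} if each of its components is a complete graph with all self-loops or a complete bipartite graph without self-loops (a single vertex is allowed). Then the problem is solvable in polynomial time for easy $H$ and is \#P-complete for all other $H$.

This paper is about sparse inputs. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbours. The $1$-degenerate graphs are the forests, on which counting is always tractable. For exact counting, nothing is gained beyond this point. Subdividing every edge produces a $2$-degenerate graph and has the effect of squaring the adjacency matrix of $H$, which preserves hardness by the dichotomy of Bulatov and Grohe~\cite{BG}. We will see that modular counting behaves differently.

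\subsection{Counting modulo a Prime and Past Work}

Fix a prime $p$. The class $\pP$ consists of the functions in \#P, reduced modulo $p$; for $p=2$ it corresponds to $\oplus\mathrm{P}$. Completeness is with respect to polynomial-time Turing reductions. The problem $\pHom{H}$ asks for $\hom(G,H)\bmod p$, given a simple graph $G$. The graph $H$ may have self-loops.

If $H$ has an automorphism of order $p$, replace $H$ by the subgraph induced by its fixed points, and repeat for as long as possible. The result is the \emph{$p$-reduction} $H^*$.

\begin{thm}[Faben and Jerrum~\cite{FJ}]\label{thm:FJ}
The graph $H^*$ is unique up to isomorphism, and $\hom(G,H)\equiv\hom(G,H^*)\pmod p$ for every graph $G$.
\end{thm}

Thus $\pHom{H}$ is tractable when $H^*$ is easy. Faben and Jerrum conjectured, for $p=2$, that it is $\pP$-complete otherwise. The conjecture and its extension to odd primes were settled in stages.
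\begin{itemize}
\item For $p=2$, it was proved for trees~\cite{FJ}, for cactus graphs~\cite{cactus} and for square-free graphs~\cite{squarefree}.
\item Focke, Goldberg, Roth and \v{Z}ivn\'y~\cite{FGRZ} proved it for $p=2$ and simple graphs $H$ such that $H^*$ is $K_4$-minor-free. They also gave a conditional exponential lower bound.
\item For all primes, it was proved for trees~\cite{GLS}, for square-free graphs~\cite{KB} and for further bipartite graphs~\cite{LGCF}.
\item Bulatov and Kazeminia~\cite{BK} proved it for all primes and all graphs.
\end{itemize}
All of these theorems concern unrestricted inputs $G$.

\subsection{Contributions and Techniques}

Our main contribution is to find the degeneracy that is needed for the dichotomy to hold. It is governed by the VC-dimension. Let $\Gamma_H(z)$ be the neighbourhood of $z$ in $H$. A set $U\subseteq V(H)$ is \emph{shattered} if each of its subsets has the form $\Gamma_H(z)\cap U$. The \emph{VC-dimension} $\vc(H)$ is the largest size of a shattered set. Note that $\vc(H^*)\le\vc(H)\le\log_2|V(H)|$.

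Our lower bounds use the same hypothesis as~\cite{FGRZ}, the randomised Exponential Time Hypothesis. We write $|G|=|V(G)|+|E(G)|$.

\begin{conj}[rETH, \cite{IP,Dell}]
For some $c>0$, no randomised algorithm decides $3$-\textsc{SAT} on $n$ variables in time $\exp(cn)$.
\end{conj}

\newcommand{\statemain}{Let $p$ be a prime, let $H$ be a graph, and let $d\ge3$ be an integer with $d>\vc(H^*)$. If $H^*$ is easy, then $\pHom{H}$ has a polynomial-time algorithm. If not, then its restriction to $d$-degenerate graphs $G$ is $\pP$-complete and, unless the rETH fails, has no algorithm with running time $\exp(o(|G|))$.}
\begin{thm}\label{thm:main}\statemain\end{thm}

Theorem~\ref{thm:main} contains the main theorems of both~\cite{FGRZ} and~\cite{BK}, and its proof uses neither. Our second contribution shows that the inequality $d>\vc(H^*)$ cannot be relaxed for any prime or any $d\ge2$.

\begin{thm}\label{thm:sharp}
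For every prime $p$ and every $d\ge2$, there is a simple graph $H$ with $\vc(H)=\vc(H^*)=d$ such that $\pHom{H}$ is $\pP$-complete, but $p$ divides $\hom(G,H)$ for every non-empty $d$-degenerate graph $G$. This graph has $O(p^d)$ vertices, and exactly $22\cdot2^d$ vertices if $p=2$.
\end{thm}

So no absolute bound on the degeneracy, and hence none on the maximum degree, preserves the dichotomy. In terms of the size of $H$, hardness always holds at degeneracy $\max\{3,\lfloor\log_2|V(H)|\rfloor+1\}$, whereas for $p=2$ it can fail at a degeneracy above $\log_2|V(H)|-5$. For the main classes studied earlier, an absolute bound does suffice: degeneracy $4$ for $K_4$-minor-free graphs and degeneracy $3$ for square-free graphs (Corollary~\ref{cor:classes}).

The same gadgets also classify the problem on graphs without long induced paths (Theorem~\ref{thm:paths}).

Several questions remain open. We bound the degeneracy of the hard instances, but we have not been able to bound their maximum degree by $O(\log|V(H)|)$. We do not classify the pairs $(H,d)$ with $d\le\vc(H^*)$, and we do not treat prime-power moduli.

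\paragraph*{Technical Overview}
We work with gadgets whose roots are pairwise non-adjacent and come first in a degeneracy order. Such gadgets can be glued together and summed over freely. The price is that an edge between two roots, the most basic gadget of all, is not available.

The first step recovers edges in a weak sense. If $d>\vc(H)$, then stars with $d$ leaves distinguish the vertices of $H$, up to twins. A linear combination of gadgets can therefore force a fresh vertex to copy a root, and the fresh vertex still has edges to spare. This gives a version of Lov\'asz's isomorphism theorem~\cite{Lovasz} for $d$-degenerate graphs modulo $p$. (For exact counts, Dvo\v{r}\'ak~\cite{Dvorak} showed that $2$-degenerate graphs suffice.)

A reduction can afford a linear combination only at a few places, so the second step produces single gadgets. We apply the isomorphism theorem to direct products of the prime factors of a component of $H$, since the separating property of stars survives products. It follows that relations on a prime factor, in particular clauses, can be realised exactly. The use of automorphisms of direct powers in modular counting is due to Bulatov and Kazeminia~\cite{BK}. Realising a relation through the projections of a direct power is a standard device for decision problems; see, for example,~\cite{ORtw}.

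\section{Warm-up: Subdivisions and Projective Planes}\label{sec:warmup}

Let $A$ be the adjacency matrix of $H$, and suppose first that $A$ is invertible over $\F_p$. Then $A^{m+1}=A$ for some $m\ge1$. Subdividing each edge of $G$ exactly $m$ times therefore preserves $\hom(G,H)$ modulo $p$, and the result is $2$-degenerate. All of the difficulty comes from singular matrices.

To see what can go wrong, let $p=2$ and let $H$ be the incidence graph of the Fano plane. Let $G$ be bipartite and $2$-degenerate, and count the homomorphisms that send one given colour class to points and the other to lines. Choose the images in the degeneracy order. There are $7$ points in all, $3$ points on a line and $1$ point on two distinct lines, and dually. So the number of choices is odd at every step, and the total is odd whatever $G$ is.

This $H$ has involutions, so it does not yet prove Theorem~\ref{thm:sharp}. In Section~\ref{sec:sharp} we join several projective spaces with a twist that destroys all automorphisms of order $p$ and does not raise the VC-dimension.

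\section{Proof Outline and Organisation of the Paper}

Section~\ref{sec:prelims} introduces weighted targets and gadgets. Section~\ref{sec:toolbox} contains the only use of the VC-dimension in the hardness proof, and derives the isomorphism and pinning lemmas. Section~\ref{sec:products} treats direct products and ends with the Realisation Lemma. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. Section~\ref{sec:paths} deals with graphs without long induced paths, and Section~\ref{sec:index} lists the notation.

\section{Preliminaries}\label{sec:prelims}

The prime $p$ is fixed throughout, $d\ge2$ is an integer, and $[s]=\{1,\dots,s\}$.

\paragraph*{Targets}
A \emph{target} is a graph $H$, possibly with self-loops, together with weights $\mu_H\colon V(H)\to\F_p\setminus\{0\}$ and a partition of $V(H)$ into \emph{sides}. Either there is just one side, or there are two numbered sides and every edge joins them. Maps between targets with the same number of sides are always required to preserve sides. Isomorphisms must also preserve weights. We write $A_H$ for the adjacency matrix over $\F_p$, and omit subscripts when they are clear. For a one-sided target, let
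\[
Z_H(G)=\sum_{h\colon V(G)\to V(H)}\ \prod_{u\in V(G)}\mu(h(u))\prod_{\{u,v\}\in E(G)}A(h(u),h(v)).
\]
Two vertices are \emph{twins} if they have the same neighbourhood. Let $H^\circ$ be the one-sided target obtained from $H^*$ by keeping one vertex from each twin class, with the size of the class as its weight.

\begin{obs}\label{obs:twins}
The target $H^\circ$ is well-defined and twin-free, and $p\nmid|\Aut(H^\circ)|$. Also, $\vc(H^\circ)\le\vc(H^*)$ and $Z_{H^\circ}(G)=\hom(G,H)\bmod p$ for all $G$.
\end{obs}
\begin{proof}
Every permutation of a twin class is an automorphism of $H^*$, so the classes have fewer than $p$ vertices. Classes of equal weight thus have equal size. After numbering the vertices in each class, an automorphism of $H^\circ$ of order $p$ would lift to one of $H^*$. By Cauchy's theorem, $p\nmid|\Aut(H^\circ)|$. The rest follows from the construction and Theorem~\ref{thm:FJ}.
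\end{proof}

\begin{defn}[piece]\label{def:piece}
A \emph{piece} is a connected twin-free target that has an edge (possibly a self-loop) and is two-sided if it is bipartite. It is \emph{trivial} if every side has exactly one vertex.
\end{defn}

Each component of $H^\circ$ that has an edge is regarded as a piece, by numbering its colour classes if it is bipartite. The graph $H^*$ is easy if and only if all of these pieces are trivial.

\paragraph*{Gadgets}
A \emph{gadget} is a simple graph $F$ with a set $X$ of pairwise non-adjacent \emph{roots}. A gadget for two-sided targets is itself divided into two sides. The \emph{value} of $F$ at $\psi\colon X\to V(H)$ is
\[
F_H(\psi)=\sum_{h}\ \prod_{u\in V(F)\setminus X}\mu(h(u))\prod_{\{u,v\}\in E(F)}A(h(u),h(v)),
\]
where $h$ ranges over the side-preserving extensions of $\psi$ to $V(F)$. The roots will often be named after the vertices of a target. We then write $\iota$ for the map that sends each root to the vertex of the same name.

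\begin{defn}[$d$-gadget, $d$-combination]\label{def:gadget}
A gadget is a \emph{$d$-gadget} if its non-roots can be ordered so that each has at most $d$ neighbours among the roots and the earlier non-roots. A \emph{$d$-combination} is a formal $\F_p$-linear combination of $d$-gadgets with the same roots. Its value is defined by linearity.
\end{defn}

The underlying graph of a $d$-gadget is $d$-degenerate. The following operations preserve $d$-gadgets, and extend linearly to $d$-combinations.
\begin{itemize}
\item \emph{Gluing} two gadgets along their common roots. This multiplies the values.
\item \emph{Identifying} two roots on the same side and merging parallel edges. This restricts the value to the maps that agree on the two roots.
\item \emph{Demoting} a root $y$, that is, making it a non-root, after first joining it to at most $d$ other roots if we wish. This sums over the image of $y$. In the order, $y$ is placed first.
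\end{itemize}

\paragraph*{Useful tools}
We reduce from the following problem.

\begin{lem}\label{lem:sat}
Counting modulo $p$ the satisfying assignments of a $3$-CNF formula with $n$ variables and $m$ clauses is $\pP$-complete. Unless the rETH fails, it cannot be done in time $\exp(o(n+m))$.
\end{lem}
\begin{proof}
Completeness holds because Cook's reduction can be made parsimonious. By~\cite{CIKP}, the rETH fails if, for every $\varepsilon>0$, $3$-CNF formulas with at most one solution can be decided in time $\exp(\varepsilon n)$. The sparsification lemma~\cite{IPZ} writes such a formula, in time $\exp(\varepsilon n)\,\mathrm{poly}(n)$, as a disjunction of at most $\exp(\varepsilon n)$ $3$-CNF formulas on the same variables with $O_\varepsilon(n)$ clauses each. Each of these has at most one solution, so it is decided by its count modulo $p$.
\end{proof}

By propagating unit clauses and removing tautologies and unused variables, we may assume that every clause has two or three literals on distinct variables and that every variable occurs.

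\section{Toolbox}\label{sec:toolbox}

\subsection{Star Gadget}

A star whose leaves are at most $d$ roots is a $d$-gadget. Its values are recorded by the functions
\[
S_y(x_2,\dots,x_d)=\sum_{z}\mu(z)A(z,y)\prod_{i=2}^dA(z,x_i),
\]
where the vertices $x_i$ may be repeated. In a two-sided target, $S_y$ vanishes unless all $x_i$ are on the side of $y$.

\begin{defn}[$d$-separated]\label{def:separated}
A twin-free target is \emph{$d$-separated} if the functions $S_y$ with $\Gamma(y)\neq\emptyset$ are non-zero and pairwise non-proportional.
\end{defn}

This property passes to components. The next proof uses the connection between null designs and shattering found by Frankl and Pach~\cite{FP}.

\begin{lem}\label{lem:vc}
A twin-free target $H$ is $d$-separated if $d\ge3$ and $d>\vc(H)$.
\end{lem}
\begin{proof}
Otherwise $S_y=\lambda S_{y'}$, where $\Gamma(y)\ne\emptyset$ and either $\lambda=0$ or $y\ne y'$. Put $\nu(z)=\mu(z)\bigl(A(z,y)-\lambda A(z,y')\bigr)$. Since $H$ is twin-free, $\nu$ is not identically zero. For $U\subseteq V(H)$ let
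\[
m(U)=\sum_{z\,:\,U\subseteq\Gamma(z)}\nu(z).
\]
By assumption, $m(U)=0$ whenever $1\le|U|\le d-1$. As $\nu$ is supported on $\Gamma(y)\cup\Gamma(y')$ and $d\ge3$, we also have $m(\emptyset)=m(\{y\})+m(\{y'\})-m(\{y,y'\})=0$.

If $z$ has an inclusion-maximal neighbourhood among the vertices with $\nu(z)\ne0$, then $m(\Gamma(z))=\nu(z)\neq0$. So there is an inclusion-minimal set $U$ with $m(U)\ne0$, and $|U|\ge d$. For each $W\subseteq U$, inclusion--exclusion gives
\[
\sum_{z\,:\,\Gamma(z)\cap U=W}\nu(z)=\sum_{W\subseteq W'\subseteq U}(-1)^{|W'\setminus W|}\,m(W')=\pm m(U)\ne0 .
\]
Hence $U$ is shattered, contradicting $d>\vc(H)$.
\end{proof}

\begin{lem}\label{lem:anchor}
Let $D$ be a $d$-separated target and let $z\in V(D)$. There is a $d$-combination $\Delta^z$, with roots $V(D)$ and one further root $y$ on the side of $z$, such that $\Delta^z_D(\iota,y\mapsto a)$ is $1$ for $a=z$ and $0$ for every other $a$ on that side.
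\end{lem}
\begin{proof}
For each $a\ne z$ on that side, choose a tuple $\bar x_a$ with $S_a(\bar x_a)\ne S_z(\bar x_a)$. This is possible because at most one vertex has an empty neighbourhood. Let $F^a$ be the star with leaves $y$ and $\bar x_a$, and take
\[
\Delta^z=\prod_{a}\frac{F^a-S_a(\bar x_a)}{S_z(\bar x_a)-S_a(\bar x_a)} .
\]
Here the product is gluing, and a scalar stands for a multiple of the gadget that consists of the roots alone.
\end{proof}

\subsection{Isomorphism Gadget}

\begin{lem}\label{lem:iso}
Let $D$ be a $d$-separated target. There is a $d$-combination $\Theta$ with roots $V(D)$ that has the following property. If $D'$ is a target with the same number of sides and $|V(D')|\le|V(D)|$, and $\psi\colon V(D)\to V(D')$, then $\Theta_{D'}(\psi)$ is $1$ if $\psi$ is an isomorphism and $0$ otherwise.
\end{lem}
\begin{proof}
We first show that $\psi$ is an isomorphism if
\begin{equation}\label{eq:agree}
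F_{D'}(\psi)=F_D(\iota)\quad\text{for every $d$-gadget $F$ with roots $V(D)$.}
\end{equation}
Let $a$ and $z$ be on the same side of $D$. Identify $y$ with the root $a$ in $\Delta^z$. By~\eqref{eq:agree}, $\Delta^z_{D'}(\psi,y\mapsto\psi(a))$ is $1$ if $a=z$ and $0$ otherwise. So $\psi$ is injective, and hence bijective. It follows that $\Delta^z_{D'}(\psi,y\mapsto\cdot\,)$ is the indicator function of $\psi(z)$.

Demoting $y$ in $\Delta^z$ and using~\eqref{eq:agree} gives $\mu_{D'}(\psi(z))=\mu_D(z)$. Joining $y$ to a root $x$ before demoting it gives
\[
\mu_{D'}(\psi(z))\,A_{D'}(\psi(z),\psi(x))=\mu_D(z)\,A_D(z,x),
\]
where $x$ is on the other side if there are two. So $\psi$ is an isomorphism.

Up to renaming, there are finitely many pairs $(D',\psi)$ in which $\psi$ is not an isomorphism. For each, choose $F$ violating~\eqref{eq:agree}, and let $\Theta$ be the product of the combinations $(F-F_{D'}(\psi))/(F_D(\iota)-F_{D'}(\psi))$. At each of these pairs some factor vanishes, and at an isomorphism all factors are $1$.
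\end{proof}

As in~\cite{squarefree,GLS}, an isomorphism theorem allows us to pin vertices.

\begin{lem}\label{lem:pin}
Suppose that $H^\circ$ is $d$-separated, and let the piece $K$ be one of its components. There are $d$-gadgets $F^1,\dots,F^k$ with roots $V(H^\circ)$ and scalars $c_1,\dots,c_k$ such that every connected gadget $G$ for $K$ with roots $V(K)$ satisfies
\[
G_K(\iota)=\sum_{i=1}^kc_i\,Z_{H^\circ}(G^i),
\]
where $G^i$ is the underlying graph of the gluing of $G$ and $F^i$.
\end{lem}
\begin{proof}
Let $\Theta=\sum_i\theta_iF^i$ be given by Lemma~\ref{lem:iso} for $D=H^\circ$. Summing over the images of the roots yields
\[
\sum_i\theta_iZ_{H^\circ}(G^i)=|\Aut(H^\circ)|\cdot\prod_{z\in V(H^\circ)}\mu(z)\cdot G_{H^\circ}(\iota).
\]
The first two factors are non-zero by Observation~\ref{obs:twins}. Since $G$ is connected, every homomorphism extending $\iota$ maps into $K$ and preserves sides. So $G_{H^\circ}(\iota)=G_K(\iota)$.
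\end{proof}

\section{Products of Pieces}\label{sec:products}

\begin{defn}[product, prime]\label{def:product}
Let $P$ and $Q$ be targets with the same number of sides. Each side of $P\times Q$ is the Cartesian product of the corresponding sides of $P$ and $Q$. Two pairs are adjacent if they are adjacent in both coordinates, and weights are multiplied. A non-trivial piece is \emph{prime} if it is not isomorphic to a product of two non-trivial pieces.
\end{defn}

Directly from the definitions, every gadget satisfies
\begin{equation}\label{eq:mult}
F_{P\times Q}(\psi)=F_P(\psi_P)\,F_Q(\psi_Q),
\end{equation}
where $\psi_P$ and $\psi_Q$ are the coordinates of $\psi$.

\begin{obs}\label{obs:product}
$P\times Q$ is a piece if and only if $P$ and $Q$ are pieces. In this case, it is $d$-separated if and only if both $P$ and $Q$ are.
\end{obs}
\begin{proof}
In a piece, any two vertices on the same side are joined by walks of all large even lengths. This property passes to products. So a product of pieces is connected, and it is non-bipartite if it is one-sided. It is twin-free because its neighbourhoods are products of non-empty neighbourhoods. Conversely, the factors of a piece are homomorphic images of it, and twins in a factor would give twins in the product.

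For the second statement, note that $S_{(y,y')}=S_y\otimes S_{y'}$. Two non-zero tensor products are proportional if and only if their factors are.
\end{proof}

By induction on size, every non-trivial piece is a product of prime pieces.

\subsection{Automorphisms}

For unweighted non-bipartite graphs, the next lemma is classical~\cite[Chapter~8]{HIK}, and~\cite{BK} contains a bipartite version. We need weights, so we include a proof. It follows the refinement argument for products of metric spaces; compare~\cite{Tardif}.

\begin{lem}\label{lem:aut}
Let $\gamma$ be an automorphism of a product $B=B_1\times\dots\times B_r$ of prime pieces. Then there are a permutation $\tau$ of $[r]$ and maps $\gamma_i$ such that $\gamma(x)_i=\gamma_i(x_{\tau(i)})$ for all $x$ and $i$.
\end{lem}
\begin{proof}
For $x$ and $y$ on the same side of a piece, let
\[
\ell(x,y)=\log\frac{\sqrt{|\Gamma(x)|\,|\Gamma(y)|}}{|\Gamma(x)\cap\Gamma(y)|}\in[0,\infty],
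\]
and let $\dist$ be the shortest-path distance on that side for the lengths $\ell$. It is finite by connectivity, and it is a metric because there are no twins. In a product $P\times Q$ we have $\ell=\ell_P+\ell_Q$. As the coordinates can be changed one at a time, $\dist=\dist_P+\dist_Q$. Say that $z$ is \emph{between} $x$ and $y$ if $\dist(x,z)+\dist(z,y)=\dist(x,y)$. In a product, this holds if and only if it holds in both coordinates.

\claim{A}{Let $P\times Q$ and $P'\times Q'$ be two factorisations of $B$, with $P$ prime. Then changing only the $P$-coordinate of a vertex either never changes its $P'$-coordinate or never changes its $Q'$-coordinate.}
\begin{claimproof}
Write vertices in $(P,Q)$-coordinates, and let $\delta$ denote the distance between $P'$-coordinates. Consider $x=(a,b)$, $y=(a',b)$, $x'=(a,b')$ and $y'=(a',b')$ on one side. Both $y$ and $x'$ are between $x$ and $y'$, and both $x$ and $y'$ are between $x'$ and $y$. Therefore
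\[
\delta(x,y)+\delta(y,y')=\delta(x,x')+\delta(x',y')\quad\text{and}\quad\delta(x',x)+\delta(x,y)=\delta(x',y')+\delta(y',y).
\]
Adding these gives $\delta(x,y)=\delta(x',y')$. Write $a\sim a'$ if $(a,b)$ and $(a',b)$ have the same $P'$-coordinate. We have shown that this does not depend on $b$. Define $a\approx a'$ in the same way using $Q'$.

The vertex with the $P'$-coordinate of $x$ and the $Q'$-coordinate of $y$ is between $x$ and $y$, so its $Q$-coordinate is $b$. Hence, on each side of $P$, every $\sim$-class meets every $\approx$-class, and it does so in exactly one vertex. So $V(P)$ is, side by side, the product of the two quotients.

Fix an edge $\{b,b'\}$ of $Q$. For $a$ and $a'$ on the sides of $b$ and $b'$, respectively, we have $A_P(a,a')=A_B((a,b),(a',b'))$. This is an entry of $A_{P'}$, which depends only on the $\sim$-classes, times an entry of $A_{Q'}$, which depends only on the $\approx$-classes. The weight $\mu_P(a)=\mu_B(a,b)/\mu_Q(b)$ splits in the same way on each side. Thus $P$ is the product of two targets on the quotients. Since $P$ is prime, one of them is trivial.
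\end{claimproof}

Apply Claim~A with $P=B_j$ and with $\gamma(x)_i$ as the $P'$-coordinate of $x$. Some change of $x_j$ alone changes $\gamma(x)_i$ for some $i=\kappa(j)$. By the claim, changes of $x_j$ then affect no other coordinate of $\gamma(x)$. So, on each side, $\gamma(x)_i$ depends only on the $x_j$ with $\kappa(j)=i$. As $\gamma$ is surjective and each $B_i$ is non-trivial, $\kappa$ is surjective. Take $\tau=\kappa^{-1}$.
\end{proof}

\subsection{Isolating the Projections}

For the rest of this section, $K=K_1\times\dots\times K_m$ is a non-trivial $d$-separated piece with prime factors $K_i$. Let $s\ge2$, let $T=K^s$, and let $\pi_1,\dots,\pi_s\colon V(T)\to V(K)$ be the projections. For a map $\sigma$ into $V(K)$, let $\sigma_i$ be its $K_i$-coordinate. In particular, $\pi_{j,i}$ is the $K_i$-coordinate of $\pi_j$.

\begin{defn}[pinned map, mixed projection]\label{def:mixed}
A map $\sigma\colon V(T)\to V(K)$ is \emph{pinned} if $\sigma(a,\dots,a)=a$ for all $a\in V(K)$. It is a \emph{mixed projection} if, for every $i\in[m]$, there is a $j(i)\in[s]$ with $\sigma_i=\pi_{j(i),i}$.
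\end{defn}

\begin{lem}\label{lem:kill}
Let $\sigma$ be pinned but not a mixed projection. Then some $d$-gadget $F$ with roots $V(T)$ satisfies $F_K(\sigma)=0$ and $F_T(\iota)\ne0$.
\end{lem}
\begin{proof}
Let $I\neq\emptyset$ be the set of $i$ such that $\sigma_i\notin\{\pi_{1,i},\dots,\pi_{s,i}\}$. Put
\[
B=T\times\prod_{i\in I}K_i^{\,p-1}.
\]
Define the injective map $\rho\colon V(T)\to V(B)$ to be the identity in the factor $T$ and $\sigma_i$ in each additional copy of $K_i$.

Suppose that the lemma fails. Then every $d$-gadget $F$ with roots $V(T)$ satisfies
\begin{equation}\label{eq:BT}
F_T(\iota)=F_T(\iota)\,F_K(\sigma)^{p-1}=F_B(\rho).
\end{equation}
The second equality follows from~\eqref{eq:mult}. For $i\notin I$, the value $F_{K_i}(\sigma_i)$ is already a factor of $F_T(\iota)$, and $x^p=x$ in $\F_p$.

\claim{A}{Exactly $((p-1)!)^{|I|}$ automorphisms $\gamma$ of $B$ satisfy $\gamma\circ\rho=\rho$.}
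\begin{claimproof}
Index the prime factors of $B$ by $e$, where factor $e$ is a copy of $K_{i(e)}$, and let $\rho_e$ be the corresponding coordinate of $\rho$. By Lemma~\ref{lem:aut}, $\rho_e=\gamma_e\circ\rho_{\tau(e)}$. Since $\sigma$ is pinned, evaluating at $(a,\dots,a)$ gives $a_{i(e)}=\gamma_e(a_{i(\tau(e))})$ for all $a\in V(K)$. Some two vertices of $K$ differ only in coordinate $i(e)$. So $i(\tau(e))=i(e)$, and $\gamma_e$ is the identity.

Hence $\gamma$ only permutes coordinates $e$ that have the same map $\rho_e$. The maps $\pi_{1,i},\dots,\pi_{s,i}$ are distinct from each other and, for $i\in I$, from $\sigma_i$. So $\gamma$ only permutes the $p-1$ additional copies of each $K_i$. All such permutations qualify.
\end{claimproof}

By Observation~\ref{obs:product}, $B$ is $d$-separated. Take $\Theta$ from Lemma~\ref{lem:iso} for $D=B$, demote all roots outside $\rho(V(T))$, and rename each root $\rho(t)$ as $t$. Call the result $\Theta'$. By Claim~A,
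\[
\Theta'_B(\rho)=((p-1)!)^{|I|}\prod_{z\notin\rho(V(T))}\mu_B(z)\ne0 .
\]
On the other hand, $\Theta'_T(\iota)=0$, because $T$ has fewer vertices than $B$. This contradicts~\eqref{eq:BT}.
\end{proof}

\begin{lem}\label{lem:select}
There is a connected $d$-gadget $F$ with roots $V(T)$ such that a pinned map $\sigma$ satisfies $F_K(\sigma)\ne0$ if and only if it is a mixed projection.
\end{lem}
\begin{proof}
Let $t$ and $t'$ be distinct adjacent vertices of $T$. Apply Lemma~\ref{lem:anchor} to $T$ and glue $\Delta^t$ and $\Delta^{t'}$, with further roots $y$ and $y'$, respectively. Join $y'$ to $y$ and $t$ and demote it. Then join $y$ to $t'$ and demote it. In $T$, the resulting $d$-combination has value $\mu(t)\mu(t')\ne0$ at $\iota$. So one of its gadgets has a non-zero value at $\iota$, and this gadget contains the path $(t,y',y,t')$.

Glue one such gadget for each pair $t,t'$ and one gadget from Lemma~\ref{lem:kill} for each pinned map that is not a mixed projection. The result $F$ vanishes at these maps, and $F_T(\iota)\ne0$. By~\eqref{eq:mult}, all values $F_{K_i}(\pi_{j,i})$ are non-zero, so $F_K$ is non-zero at every mixed projection. Since $T$ is connected, all roots lie in one component of $F$. The other components contribute non-zero constant factors, and we delete them.
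\end{proof}

\subsection{Realisation Lemma}

Write $K=K_1\times J$, where $J$ is trivial if $m=1$. Call vertices of $K$ \emph{aligned} if they have the same $J$-coordinate. Aligned vertices lie on the same side.

\begin{lem}[Realisation Lemma]\label{lem:realise}
Let $R=\{\bar a^1,\dots,\bar a^s\}\subseteq V(K)^r$ with $|R|=s$. Suppose that the columns $t_q=(a^1_q,\dots,a^s_q)$, for $q\in[r]$, are non-constant and pairwise distinct, and that each consists of aligned vertices. Then there is a connected $d$-gadget $F$, with roots $V(K)$ and $r$ further roots, such that $F_K(\iota,\bar a)$ is $1$ if $\bar a\in R$ and $0$ otherwise.
\end{lem}
\begin{proof}
Start with the gadget of Lemma~\ref{lem:select}. Identify each root $(u_1,\dots,u_s)$ whose entries have the same $K_1$-coordinate with the diagonal root $(u_1,\dots,u_1)$. A mixed projection is compatible with these identifications if and only if $j(i)=1$ for all $i\ge2$. So exactly $s$ pinned maps with a non-zero value remain, one for each choice of $j=j(1)$.

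The roots $t_q$ have not been identified with anything, since their $K_1$-coordinates are not constant. The $j$th remaining map sends $t_q$ to $a^j_q$, since the entries of $t_q$ are aligned. Rename each diagonal root $(a,\dots,a)$ as $a$, keep the roots $t_1,\dots,t_r$, and demote all other roots. The value at $(\iota,\bar a)$ is now a single non-zero term if $\bar a\in R$, and zero otherwise. Finally, glue $p-1$ copies of this gadget.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

We restate the theorem before proving it.

\begin{thmmain}\statemain\end{thmmain}
\begin{proof}
The algorithm is given by Theorem~\ref{thm:FJ} and~\cite{DG}, and membership in $\pP$ is clear. Suppose that $H^*$ is not easy. Then some component $K$ of $H^\circ$ is a non-trivial piece. By Observation~\ref{obs:twins} and Lemma~\ref{lem:vc}, both $H^\circ$ and $K$ are $d$-separated.

Factorise $K$ into primes and choose distinct aligned vertices $a_0$ and $a_1$. They will encode the truth values. Lemma~\ref{lem:realise} gives two kinds of gadget.
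\begin{itemize}
\item A \emph{clause gadget} realises the set of satisfying assignments of a clause. Since the clause has at least two variables, the columns are non-constant and distinct.
\item The \emph{balancing gadget} is obtained by realising $\{(a_0,a_1),(a_1,a_0)\}$ and demoting the second of the two further roots. Its value is $\mu(a_1)$ at $a_0$, it is $\mu(a_0)$ at $a_1$, and it is $0$ elsewhere.
\end{itemize}

Let $\varphi$ be a $3$-CNF formula with $n$ variables and $m$ clauses. Take the roots $V(K)$ and one further root for each variable. Glue on a clause gadget for each clause and a balancing gadget for each variable, and then demote the variables. The result is a connected $d$-gadget $G$ of size $O(n+m)$, and
\[
G_K(\iota)=\bigl(\mu(a_0)\mu(a_1)\bigr)^n\cdot\#\{\text{satisfying assignments of }\varphi\}.
\]
Lemma~\ref{lem:pin} computes this value from a constant number of queries $G^i$ to $\pHom{H}$. Each $G^i$ underlies a $d$-gadget, so it is $d$-degenerate, and $|G^i|=O(n+m)$. Both hardness statements now follow from Lemma~\ref{lem:sat}.
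\end{proof}

\begin{rem}
The proof works for every $d\ge2$ such that $H^\circ$ is $d$-separated, whatever the VC-dimension.
\end{rem}

We call a graph \emph{square-free} if no two distinct vertices have two distinct common neighbours.

\begin{cor}\label{cor:classes}
The conclusion of Theorem~\ref{thm:main} holds with $d=3$ if $H^*$ is square-free, and with $d=4$ if $H^*$ is simple and $K_4$-minor-free.
\end{cor}
\begin{proof}
Any two vertices of a shattered $3$-set have two common neighbours, which proves the first statement. Now let $U$ be a shattered $4$-set in a simple graph. Add to $U$ one witness for each of its five subsets of size at least $3$, and suppose that $j$ of the witnesses lie in $U$. Each of these is adjacent to the rest of $U$. We obtain a subgraph with $9-j$ vertices and at least $16-\binom j2>2(9-j)-3$ edges. A $K_4$-minor-free graph on $k\ge2$ vertices has at most $2k-3$ edges, so its VC-dimension is at most $3$.
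\end{proof}

\section{Optimality of the Threshold}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $L$ consist of a cycle $(c_0,\dots,c_7,c_0)$, a pendant edge $\{c_0,e\}$ and a pendant path $(c_1,f,f')$. It has $11$ vertices, is bipartite and square-free, and has no non-trivial automorphism. Let $W(u)$ be the set of ends of the walks of length $2$ from $u$. These sets are pairwise distinct:
\begin{gather*}
W(e)=\{e,c_1,c_7\},\quad W(f)=\{f,c_0,c_2\},\quad W(f')=\{f',c_1\},\\
W(c_0)=\{f,c_0,c_2,c_6\},\quad W(c_1)=\{e,f',c_1,c_3,c_7\},\quad W(c_2)=\{f,c_0,c_2,c_4\},\\
W(c_7)=\{e,c_1,c_5,c_7\},\quad W(c_i)=\{c_{i-2},c_i,c_{(i+2)\bmod8}\}\ \text{ for }3\le i\le6.
\end{gather*}

Let $\Pi$ be the set of points of the projective space of $\F_p^{d+1}$. Let $g$ be an invertible matrix with no invariant subspace other than $0$ and $\F_p^{d+1}$, such as multiplication by a generator of $\F_{p^{d+1}}$. Define a graph $\widehat L$ on $V(L)\times\Pi$ as follows. For each edge $\{u,w\}\ne\{c_0,c_1\}$ of $L$, join $(u,x)$ and $(w,y)$ if $x^\tr y=0$. Join $(c_0,x)$ and $(c_1,y)$ if $x^\tr gy=0$. We call $\{u\}\times\Pi$ the \emph{fibre} of $u$, and $\{c_0,c_1\}$ the \emph{twisted} edge.

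Let $H$ be the disjoint union of $\widehat L$ and $p-1$ copies of $L$. It has the stated number of vertices.

\claim{A}{If $G$ is non-empty and $d$-degenerate, then $p$ divides $\hom(G,H)$.}
\begin{claimproof}
We may assume that $G$ is connected. Fix a homomorphism from $G$ to $L$, and lift it to $\widehat L$ one vertex at a time, in the degeneracy order. At each step, the new point must satisfy at most $d$ linear equations in $d+1$ unknowns. The number of choices is thus $1+p+\dots+p^k\equiv1$ for some $k\ge0$. Hence $\hom(G,\widehat L)\equiv\hom(G,L)$, and $\hom(G,H)\equiv p\hom(G,L)\equiv0\pmod p$.
\end{claimproof}

\claim{B}{$\vc(\widehat L)=\vc(H)=d$.}
\begin{claimproof}
Any $d$ linearly independent points of one fibre are shattered by an adjacent fibre. Suppose that a set $U$ of size $d+1\ge3$ is shattered in $H$. It has a common neighbour, and $L$ is square-free, so this neighbour is a vertex $(u,x)$ of $\widehat L$.

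Each element of $U$ defines a non-zero linear form, whose zeros are its neighbours in the fibre of $u$. These $d+1$ forms vanish at $x$, so they are dependent. Call $v\in U$ \emph{redundant} if its form is in the span of the others. At least two elements are redundant. It suffices to find a $v\in U$ that is adjacent to all common neighbours of $U\setminus\{v\}$.

If $U$ lies in one fibre, then a redundant point is in the span of the other points, so it has this property. Otherwise, as $|U|\ge3$, we can choose a redundant $v$ such that $U\setminus\{v\}$ still meets two fibres. Since $L$ is square-free, all common neighbours of $U\setminus\{v\}$ lie in the fibre of $u$. They are adjacent to $v$ because $v$ is redundant.
\end{claimproof}

\claim{C}{$\widehat L$ is connected and has no automorphism of order $p$.}
\begin{claimproof}
Any two hyperplanes meet, since $d\ge2$. So the walks of length $2$ from $(u,x)$ end in exactly the vertices of $W(u)\times\Pi$. It follows that $\widehat L$ is connected and that every automorphism $\gamma$ permutes the fibres. The induced automorphism of $L$ is trivial, so $\gamma$ preserves each fibre.

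The fibres of $c_0$ and $c_7$ form the incidence graph of points and hyperplanes. By the fundamental theorem of projective geometry, and because $\F_p$ has no non-trivial automorphism, $\gamma$ acts on the fibre of $c_0$ as a matrix $h$. Across an untwisted edge, the matrix is replaced by its inverse transpose. The untwisted edges form a spanning tree of $L$, so $h$ determines $\gamma$. The path $(c_0,c_7,\dots,c_1)$ has odd length, so $\gamma$ acts on the fibre of $c_1$ as $(h^\tr)^{-1}$. The twisted edge now gives $h^\tr g\,(h^\tr)^{-1}=\lambda g$ for some $\lambda\in\F_p$.

Suppose that $\gamma^p$ is the identity. Then $h^p$ is a scalar $c$, and after dividing $h$ by $c$ we have $h^p=1$. Conjugating $p$ times gives $\lambda^p=1$, so $\lambda=1$ and $h^\tr$ commutes with $g$. The fixed space of $h^\tr$ is therefore $g$-invariant. It is non-zero because $(h^\tr-1)^p=0$. So $h=1$, and $\gamma$ is the identity.
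\end{claimproof}

Throughout the $p$-reduction of $H$, the graph $\widehat L$ is the unique largest component. By Claim~C, it is fixed pointwise at every step. So $\widehat L$ is a component of $H^*$, and $\vc(H^*)=d$ by Claim~B. As $\widehat L$ has no self-loops and is not complete bipartite, $H^*$ is not easy. By Theorem~\ref{thm:main}, applied with $d+1$, the problem $\pHom{H}$ is $\pP$-complete.
\end{proof}

\section{Counting Homomorphisms from $P_t$-free Graphs}\label{sec:paths}

A graph is \emph{$P_t$-free} if it has no induced path on $t$ vertices. On such inputs, Groenland et al.~\cite{Groenland} counted homomorphisms to square-free graphs in subexponential time, and Okrasa and Rz\k{a}\.zewski~\cite{ORher} classified the decision problem for list homomorphisms. The Realisation Lemma yields the classification for counting modulo $p$.

\begin{thm}\label{thm:paths}
Let $p$ be a prime and let $H$ be a graph. If every component of $H^\circ$ that has an edge is a product of square-free pieces, then for every $t$ the problem $\pHom{H}$ can be solved in time $n^{O(\log^2n)}$ on $n$-vertex $P_t$-free graphs. Otherwise there is a $t$ such that its restriction to $P_t$-free graphs is $\pP$-complete and, unless the rETH fails, cannot be solved in time $\exp(o(n))$.
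\end{thm}

The algorithm is that of Pilipczuk, Pilipczuk and Rz\k{a}\.zewski~\cite{PPR}, which was applied to list homomorphisms in~\cite{ORher}. We check that it also counts. It rests on the following consequence of Gy\'arf\'as's path argument, stated in~\cite{PPR}. Every connected $P_t$-free graph $C$ has a set $X$ of at most $t$ vertices such that deleting $X$ and its neighbours leaves components with at most $|V(C)|/2$ vertices each.

\begin{lem}\label{lem:alg}
Fix $t$ and a square-free target $K$. Given a $P_t$-free graph $G$ on $n$ vertices and lists $\Lambda(v)\subseteq V(K)$, the total weight of the homomorphisms that respect the lists can be computed in time $n^{O(\log^2n)}$.
\end{lem}
\begin{proof}
We apply two rules whenever possible. If a list is empty, return $0$. If $\Lambda(v)=\{c\}$, record the factor $\mu(c)$, intersect the lists of the neighbours of $v$ with $\Gamma(c)$, and delete $v$. So all lists have size at least $2$.

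For distinct $u,v\in V(G)$, let $\mathcal B_{uv}$ be the set of pairs $(P,f)$, where $P$ is an induced $u$--$v$ path in the current graph and $f$ selects one list element for each vertex of $P$. These sets never grow, and $\Phi=\sum_{\{u,v\}}\log(1+|\mathcal B_{uv}|)=O(n^2\log n)$.

Suppose that $n\ge2$ and that some component $C$ has more than $n/2$ vertices. Take $X$ as above, and fix two list elements for each $w\in X$. This gives at most $2t$ candidates $(w,c)$. Say that $(w,c)$ \emph{kills} $(P,f)$ if $P$ contains $w$, or contains a neighbour $x$ of $w$ with $f(x)\notin\Gamma(c)$.

For at least $|V(C)|^2/4\ge n^2/16$ pairs $\{u,v\}$ in $C$, every $u$--$v$ path contains a vertex of $X$ or a neighbour of one. At most one element of any list is adjacent to both elements fixed for $w$. So, for each of these pairs, at least half of the non-empty set $\mathcal B_{uv}$ is killed by some candidate. Hence a single candidate $(w,c)$ kills at least a $1/(4t)$ fraction of $\mathcal B_{uv}$ for at least $n^2/(32t)$ of these pairs. It can be found in polynomial time.

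Add the results for the two instances in which $\Lambda(w)$ is replaced by $\{c\}$ and by $\Lambda(w)\setminus\{c\}$. In the first, $\Phi$ drops by $\Omega(n^2)$. Every branch of the recursion thus has $O(n)$ steps, of which $O(\log n)$ are of the first kind. We reach $n^{O(\log n)}$ instances whose components have at most $n/2$ vertices. Recursing on the components gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
For the algorithm, we may assume that $G$ is connected and has an edge, and we sum over the components $K$ of $H^\circ$. If $K$ is two-sided, we also sum over the at most two ways of dividing $G$ into sides, and impose the sides by lists. Now apply~\eqref{eq:mult} and Lemma~\ref{lem:alg}.

For hardness, choose any $d$ such that $H^\circ$ is $d$-separated. Some component $K=K_1\times J$ has a prime factor $K_1$ in which $x_0\ne x_1$ have common neighbours $y_0\ne y_1$. Choose an edge $\{o,o'\}$ of $J$, with $o$ on the side of $x_0$, and put $a_i=(x_i,o)$ and $b_i=(y_i,o')$. Every $a_i$ is adjacent to every $b_j$. Exchanging $y_0$ and $y_1$ if necessary, we have $(a_0,a_1)\ne(b_0,b_1)$.

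We use the familiar device of cutting induced paths with a complete bipartite graph, as in~\cite{ORher}. Given $\varphi$, take a set $U$ with one vertex for each variable, encoding truth values by $(a_0,a_1)$. Take a set $O$ with one vertex for each occurrence of a variable, encoding truth values by $(b_0,b_1)$. Place the clause gadgets on $O$. Link each occurrence to its variable by a gadget that realises $\{(a_0,b_0),(a_1,b_1)\}$, and give each vertex of $U\cup O$ a balancing gadget. Finally, demote $U\cup O$ and add all edges between $U$ and $O$. These edges contribute the factor $1$. So $G_K(\iota)$ is a known non-zero multiple of the number of satisfying assignments. Lemma~\ref{lem:pin} computes it from graphs $G^i$ whose number of vertices is linear in the size of $\varphi$.

It remains to bound the induced paths of $G^i$. Deleting the boundedly many vertices of $F^i$ cuts such a path into boundedly many subpaths. We claim that each subpath has at most three vertices in $U\cup O$. If it meets both $U$ and $O$, these vertices induce a complete bipartite subgraph of a path. If it avoids $O$, it has at most one vertex in $U$. If it avoids $U$, its vertices in $O$ belong to a single clause. The rest of the subpath consists of at most four segments, each inside one gadget. So the induced paths have length bounded in terms of $H$ and $p$, and Lemma~\ref{lem:sat} applies.
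\end{proof}

\section{Index of Symbols and Definitions}\label{sec:index}

\begin{center}
\begin{tabular}{l|ll}
$d$-gadget, $d$-combination & gadgets that preserve degeneracy & Def.~\ref{def:gadget}\\
$d$-separated & stars distinguish the vertices & Def.~\ref{def:separated}\\
$F_H(\psi)$, $\iota$ & value of a gadget, identity on the roots & Sec.~\ref{sec:prelims}\\
$H^*$ & $p$-reduction of $H$ & Thm.~\ref{thm:FJ}\\
$H^\circ$ & weighted twin quotient of $H^*$ & Obs.~\ref{obs:twins}\\
mixed projection & a projection on each prime factor & Def.~\ref{def:mixed}\\
piece & connected twin-free target with an edge & Def.~\ref{def:piece}\\
prime & not a product of non-trivial pieces & Def.~\ref{def:product}
\end{tabular}
\end{center}

\end{document}
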